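\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
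\newcommand{\Mart}{\mathbf{Mart}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A rearrangement proof for the multi-species Parisi formula]{A rearrangement proof of the convex structure of the multi-species Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Issa and Mourrat proved that the Parisi formula for a convex spin glass with $D$ species can be relaxed to the maximization of a concave functional over all probability measures on $\R_+^D$. They deduced that the formula has a unique maximizer. We give a short proof of these results. Starting from an arbitrary measure, we construct in one step a monotone measure that does at least as well. The construction uses the Hardy--Littlewood rearrangement inequality and the first-order condition for a maximum over increasing paths. It needs no Hamilton--Jacobi equation, no Kantorovich duality and no regularization. We also recover their two representations of the free energy as an infimum, without a minimax theorem.
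\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a mean-field spin glass whose spins are divided into $D\ge1$ species, indexed by $[D]=\{1,\dots,D\}$. In the system of size $N$, the species form a partition $(I_{N,d})_{d\in[D]}$ of $\{1,\dots,N\}$, and we assume that $|I_{N,d}|/N$ converges to some $\lambda_d>0$. The overlap of $\sigma,\sigma'\in[-1,1]^N$ is the vector
\[
R_N(\sigma,\sigma')=\Big(\frac1N\sum_{n\in I_{N,d}}\sigma_n\sigma'_n\Big)_{d\in[D]},
\]
and the energy is a centered Gaussian field on $[-1,1]^N$ such that
\begin{equation}\label{e.cov}
\E[H_N(\sigma)H_N(\sigma')]=N\xi(R_N(\sigma,\sigma')).
\end{equation}
Here $\xi:\R^D\to\R$ is an absolutely convergent power series with $\xi(0)=0$, and \emph{$\xi$ is convex on $\R_+^D$}, where $\R_+=[0,\infty)$. Under the reference measure $P_N$, the spins are independent and those of species $d$ have law $\pi_d$. Each $\pi_d$ is a probability measure on $[-1,1]$ other than a Dirac mass. For $t\ge0$, the free energy is
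\[
\overline F_N(t,\delta_0)=-\frac1N\E\log\int\exp\big(\sqrt{2t}H_N(\sigma)-Nt\xi(R_N(\sigma,\sigma))\big)\,\d P_N(\sigma).
\]
Section~\ref{s.def} recalls its enriched version $\overline F_N(t,\mu)$. Our aim is to give a short proof of the results of Chen, Issa and Mourrat \cite{CIM} on the limit of this quantity. Theorems~\ref{t.parisi} to~\ref{t.mart} below carry the same numbers in \cite{CIM}. Our contribution lies in the proofs.

We need some notation. Let $\cP_1(\R_+^D)$ be the set of probability measures on $\R_+^D$ with a finite first moment, and $\cP_\infty(\R_+^D)$ the set of those with compact support. The marginals of $\nu$ are written $\nu_1,\dots,\nu_D$. The word ``increasing'' has its weak sense, and applies to vectors coordinate by coordinate. A measure is \emph{monotone} if it is the law of $\qq(U)$ for an increasing path $\qq:[0,1)\to\R_+^D$, where $U$ is uniform on $[0,1)$. A superscript $\uparrow$ restricts a set of measures to its monotone elements. With $\psi_d$ the cascade transform of $\pi_d$, defined in \eqref{e.psid}, we put
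\begin{equation}\label{e.psi}
\psi(\nu)=\sum_{d=1}^D\lambda_d\,\psi_d(\nu_d),\qquad \nu\in\cP_1(\R_+^D).
\end{equation}
For a function $g$ on $\R_+^D$ and for $y\in\R^D$, we write
\[
g^*(y)=\sup_{x\in\R_+^D}\{x\cdot y-g(x)\},\qquad \theta(y)=y\cdot\nabla\xi(y)-\xi(y).
\]

\begin{theorem}[Parisi formula]\label{t.parisi}
Let $t\ge0$, and write $(t\nabla\xi)(\mu)$ for the push-forward of $\mu$ by $t\nabla\xi$. Then
\begin{align}
\lim_{N\to\infty}\overline F_N(t,\delta_0)
&=\sup_{\mu\in\cP^\uparrow_\infty(\R_+^D)}\Big\{\psi((t\nabla\xi)(\mu))-t\int\theta\,\d\mu\Big\}\label{e.parisi1}\\
&=\sup_{\nu\in\cP^\uparrow_\infty(\R_+^D)}\Big\{\psi(\nu)-\int(t\xi)^*\,\d\nu\Big\}.\label{e.parisi2}
\end{align}
\end{theorem}

The first identity is the classical one, and we take it as known (see Proposition~\ref{p.parisi}). The second will come out of the proof.

\begin{theorem}[Uniqueness of the Parisi measure]\label{t.unique}
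For each $t\ge0$, the problem \eqref{e.parisi2} has exactly one maximizer $\bar\nu$. A measure $\bar\mu\in\cP^\uparrow_\infty(\R_+^D)$ is a maximizer of \eqref{e.parisi1} if and only if $(t\nabla\xi)(\bar\mu)=\bar\nu$.
\end{theorem}

The obstacle to uniqueness is that the monotone measures do not form a convex set when $D\ge2$. The main theorem says that the monotonicity constraint can be dropped. It involves the transport cost
\[
\cT_t(\mu,\nu)=\inf\,\E\big[(t\xi)^*(Y-X)\big]\in[0,+\infty],
\]
where the infimum is over all pairs $(X,Y)$ such that $X$ has law $\mu$ and $Y$ has law $\nu$.

\begin{theorem}[Concave form of the Parisi formula]\label{t.main}
For all $t\ge0$ and $\mu\in\cP^\uparrow_\infty(\R_+^D)$,
\begin{equation}\label{e.main}
\lim_{N\to\infty}\overline F_N(t,\mu)=\sup_{\nu\in\cP_\infty(\R_+^D)}\{\psi(\nu)-\cT_t(\mu,\nu)\}.
\end{equation}
The map $\nu\mapsto\psi(\nu)-\cT_t(\mu,\nu)$ is concave, and it has exactly one monotone maximizer $\bar\nu$ in $\cP_\infty(\R_+^D)$.
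\end{theorem}

Two dual formulas follow. Let $\fX$ consist of the functions $\chi(x)=\sum_d\lambda_d\chi_d(x_d)$ on $\R_+^D$ for which each $\chi_d$ is convex, increasing, $1$-Lipschitz and zero at the origin. Define
\[
\psi_*(\chi)=\inf_{\nu\in\cP_1^\uparrow(\R_+^D)}\Big\{\int\chi\,\d\nu-\psi(\nu)\Big\}
\]
and, for $x\in\R_+^D$,
\begin{equation}\label{e.St}
S_t\chi(x)=\sup_{p\in\R_+^D}\{p\cdot x+t\xi(p)-\chi^*(p)\}
=\sup_{y\in\R_+^D}\{\chi(y)-(t\xi)^*(y-x)\}.
\end{equation}
The two suprema agree by Lemma~\ref{l.St}.

\begin{theorem}[Hopf-like formula]\label{t.hopf}
For all $t\ge0$ and $\mu\in\cP^\uparrow_\infty(\R_+^D)$,
\[
\lim_{N\to\infty}\overline F_N(t,\mu)=\inf_{\chi\in\fX}\Big\{\int S_t\chi\,\d\mu-\psi_*(\chi)\Big\}.
\]
\end{theorem}

For the last statement, fix any probability space carrying independent complete filtrations $\cF_1,\dots,\cF_D$ and, for each $d$, an $\cF_d$-Brownian motion $B_d$. Let $\Mart$ be the set of $\alpha=(\alpha_1,\dots,\alpha_D)$ such that each $\alpha_d$ is a bounded $\cF_d$-martingale. We set
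\begin{gather*}
\chi_\alpha(x)=\sum_{d=1}^D\lambda_d\int_0^{x_d}\E[\alpha_d(s)^2]\,\d s,\\
\phi_d(s,x)=\log\int e^{x\sigma-s\sigma^2}\,\d\pi_d(\sigma),\qquad
\phi_d^*(s,a)=\sup_{x\in\R}\{ax-\phi_d(s,x)\}.
\end{gather*}

\begin{theorem}[Martingale formula]\label{t.mart}
Let $t\ge0$ and $\mu\in\cP^\uparrow_\infty(\R_+^D)$. Let $T\in\R_+^D$ be such that $\prod_d[0,T_d]$ contains $\supp\mu+t\nabla\xi([0,1]^D)$. Then
\begin{multline}\label{e.mart}
\lim_{N\to\infty}\overline F_N(t,\mu)=\inf_{\alpha\in\Mart}\Big\{\sum_{d=1}^D\lambda_d\,\E\big[\phi_d^*(T_d,\alpha_d(T_d))-\sqrt2\,\alpha_d(T_d)B_d(T_d)\big]\\
-\chi_\alpha(T)+\int S_t\chi_\alpha\,\d\mu\Big\}.
\end{multline}
The infimum is attained, and the minimizer $\bar\alpha$ is unique on the time intervals $[0,T_d]$. For $s\le T_d$, it is almost surely given by $\bar\alpha_d(s)=\partial_x\Phi_{\bar\nu_d}(s,X_{\bar\nu_d}(s))$. Here $\bar\nu$ is as in Theorem~\ref{t.main}, and $\Phi_{\bar\nu_d}$ and $X_{\bar\nu_d}$ solve \eqref{e.pde} and \eqref{e.sde} for species $d$.
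\end{theorem}

\bigskip

\noindent\textbf{Proof ideas.}
The point is to replace an arbitrary $\nu$ by a monotone measure without lowering the value in \eqref{e.main}. Let $\rr$ be the path formed by the quantile functions of the marginals of $\nu$, and let $\qq$ be the corresponding path for $\mu$. The law of $\rr(U)$ is the obvious candidate, since it has the same value of $\psi$ as $\nu$. However, its transport cost can be strictly larger \cite[Remark~4.3]{CIM}.

We rearrange the dual variable in the definition of $(t\xi)^*$ instead. The function to be averaged is then $\xi$ itself, whose coefficients are nonnegative. The Hardy--Littlewood inequality gives, for every increasing path $\pp$ with values in $[0,1]^D$,
\[
\cT_t(\mu,\nu)\ge\int_0^1\big(\pp\cdot(\rr-\qq)-t\xi(\pp)\big).
\]
We choose $\pp$ to maximize the right side, and replace $\nu$ by the law of $\qq(U)+t\nabla\xi(\pp(U))$. This may change the marginals. But $\psi$ has tangent functions in $\fX$, and the gradient of such a function along $\rr$ is an admissible competitor for $\pp$. The first-order condition for $\pp$ therefore shows that any loss in $\psi$ is paid for by the saving in cost. The full argument is the proof of Proposition~\ref{p.key}.

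\bigskip

\noindent\textbf{Related works.}
The Parisi formula was proved for one species in \cite{Gue,Tal,PanBook}, and for several species in \cite{BCMT,PanMulti}. The version used here is from \cite{Chen}, which builds on \cite{CM}. For one species, uniqueness of the Parisi measure is due to Auffinger and Chen \cite{AC}. For enriched vector models, it was obtained in \cite{CI} under a non-degeneracy assumption on $\mu$. Formulas of the type found in Theorems~\ref{t.hopf} and~\ref{t.mart} originate in \cite{Issa} and \cite{Uninv}, respectively.

The closest work is \cite{CIM}. For $D=2$, $\nabla\xi(0)=0$ and $\mu=\delta_0$, it proves \eqref{e.main} by rearranging $\nu$ itself, which was the starting point of our argument. In the general case, it constructs a maximizer of the relaxed problem together with a Kantorovich potential $\chi$. It then shows that $\nabla S_t\chi$ is increasing, by a maximum principle for the Hessian of a viscous Hamilton--Jacobi equation. Finally, it transfers monotonicity from $\mu$ to a maximizer, after smoothing $\mu$, making its path strictly increasing, and making $\xi$ strongly convex. Proposition~\ref{p.key} replaces all these steps.

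The same authors have since extended \eqref{e.main} and the uniqueness statement to spherical spins \cite{CIMsph}. For the models considered here, that paper refers to \cite{CIM}. For $\pm1$ spins, the limit free energy is now also known when $\xi$ is not convex \cite{CIMising,BM}. In particular, Boursier and Mourrat \cite{BM} obtain the formulas of Theorems~\ref{t.hopf} and~\ref{t.mart} in that setting.

Our ingredients are not new. The rearrangement inequality is classical \cite{HLP,Lor}, and its connection with monotone measures appears in \cite[Section~2]{Mou}. The Legendre transform over increasing paths occurs in the Hopf--Lax formula of \cite{CX}, and the monotonicity of $\psi$ with respect to the dual cone is a standard tool in \cite{Mou,CX,CM}. Section~\ref{s.psi} adapts the stochastic control argument of \cite{BK,AC,JT}, in the martingale form of \cite{Uninv}, to general spin laws. Section~\ref{s.dual} follows \cite{CIM} in recognizing the derivative of $\psi$ at $\bar\nu$ as a Kantorovich potential. Once this is known, the minimax theorem and the changes of probability space used there can be avoided.

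\bigskip

\noindent\textbf{Organization of the paper.}
Section~\ref{s.def} defines the enriched free energy and states the Parisi formula. Section~\ref{s.psi} proves a tangent inequality for $\psi$. Section~\ref{s.rearr} contains the rearrangement argument, from which Theorems~\ref{t.parisi} to~\ref{t.main} are deduced in Section~\ref{s.proofs}. Theorems~\ref{t.hopf} and~\ref{t.mart} are proved in Section~\ref{s.dual}. We quote the Parisi formula, the Lipschitz continuity of the free energy, and the regularity of the Parisi PDE. All three are also inputs in \cite{CIM}, and we use no result of that paper.

\section{The enriched free energy and the Parisi formula}\label{s.def}

This section collects the definitions and the known results that we start from. Suppose first that $\mu=\sum_{k=0}^K(\zeta_{k+1}-\zeta_k)\delta_{q_k}$, where $0=\zeta_0<\dots<\zeta_{K+1}=1$ and $q_0\le\dots\le q_K$ in $\R_+^D$. Let $(v_\gamma)_{\gamma\in\N^K}$ be the weights of the Poisson--Dirichlet cascade with parameters $\zeta_1,\dots,\zeta_K$; see \cite[Section~2.3]{PanBook}. Write $\gamma\wedge\gamma'$ for the length of the longest common prefix of $\gamma$ and $\gamma'$. For $n\in I_{N,d}$, let $w_n$ be a centered Gaussian process on $\N^K$ with covariance $q_{\gamma\wedge\gamma',d}$. The processes $w_n$, the cascade and $H_N$ are all independent. We define
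\begin{multline*}
\overline F_N(t,\mu)=-\frac1N\E\log\int\sum_{\gamma\in\N^K}v_\gamma\exp\Big(\sqrt{2t}H_N(\sigma)-Nt\xi(R_N(\sigma,\sigma))\\
+\sqrt2\sum_{n=1}^Nw_n(\gamma)\sigma_n-Nq_K\cdot R_N(\sigma,\sigma)\Big)\,\d P_N(\sigma)
\end{multline*}
and, for any $n\in I_{N,d}$,
\begin{equation}\label{e.psid}
\psi_d(\mu_d)=-\E\log\int\sum_{\gamma\in\N^K}v_\gamma\exp\big(\sqrt2\,w_n(\gamma)\sigma-q_{K,d}\,\sigma^2\big)\,\d\pi_d(\sigma).
\end{equation}
Both quantities are Lipschitz functions of the measure for the Wasserstein distance $\mathsf W_1$; see \cite[Proposition~4.1]{Chen}. They thus extend by continuity to $\cP_1^\uparrow(\R_+^D)$ and to $\cP_1(\R_+)$, respectively.

Let $\cQ_\infty$ be the set of bounded, right-continuous, increasing paths from $[0,1)$ to $\R_+^D$. For $\qq\in\cQ_\infty$, let $\cL_\qq$ be the law of $\qq(U)$. Every element of $\cP_\infty^\uparrow(\R_+^D)$ has this form. The coordinates of $\qq$ are the quantile functions of the marginals of $\cL_\qq$, so a monotone measure is determined by its marginals. We write $\langle\pp,\qq\rangle=\int_0^1\pp(s)\cdot\qq(s)\,\d s$.

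The existence of fields satisfying \eqref{e.cov} forces \emph{all coefficients of $\xi$ to be nonnegative} \cite[Proposition~6.6]{Mou}.\footnote{Here is a direct argument. Fix a multi-index $k$, and let $S$ contain $k_d$ indices of each species $d$. Let $\sigma$ be uniform on $\{-1,1\}^N$, and put $\sigma_S=\prod_{n\in S}\sigma_n$. The variance of $\E_\sigma[\sigma_SH_N(\sigma)]$ is $N\E_\sigma[\sigma_S\,\xi(R_N(\sigma,\mathbf 1))]$, where $\mathbf 1=(1,\dots,1)$. Averaging over $(\sigma_n)_{n\in S}$ takes finite differences of $\xi$, and $R_N(\sigma,\mathbf 1)\to0$ in probability. The variance is therefore $N^{1-|k|}(\partial^k\xi(0)+o(1))$, so $\partial^k\xi(0)\ge0$.}
In particular, $\nabla\xi(\pp)\in\cQ_\infty$ for every $\pp\in\cQ_\infty$.

For the rest of the paper, we fix $t\ge0$ and $\mu=\cL_\qq$ with $\qq\in\cQ_\infty$. The two functionals to be compared are
\[
\sP(\pp)=\psi(\cL_{\qq+t\nabla\xi(\pp)})-t\int_0^1\theta(\pp)
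\qquad\text{and}\qquad
G(\nu)=\psi(\nu)-\cT_t(\mu,\nu).
\]

\begin{proposition}[Parisi formula, {\cite[Proposition~6.1]{Chen}}]\label{p.parisi}
We have
\[
\lim_{N\to\infty}\overline F_N(t,\mu)=\sup_{\pp\in\cQ_\infty}\sP(\pp).
\]
\end{proposition}

\section{Properties of the cascade transform}\label{s.psi}

The next proposition contains all that the proof of Theorem~\ref{t.main} requires of $\psi$, apart from its continuity. It is a form of the strict concavity theorem of \cite{AC}. Since that theorem concerns $\pm1$ spins, we include a proof.

\begin{proposition}[Tangent inequality]\label{p.tangent}
For each $\nu\in\cP_\infty(\R_+^D)$, there is $\chi_\nu\in\fX$ such that
\begin{equation}\label{e.tangent}
\psi(\nu')\le\psi(\nu)+\int\chi_\nu\,\d(\nu'-\nu)\qquad\text{for all }\nu'\in\cP_1(\R_+^D).
\end{equation}
The inequality is strict if $\nu'\in\cP_\infty(\R_+^D)$ and $\nu'_d\ne\nu_d$ for some $d$.
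\end{proposition}

We work with one species $d$, and write $\phi$, $\phi^*$ and $B$ for $\phi_d$, $\phi_d^*$ and $B_d$. The first two $x$-derivatives of $\phi$ are the mean and the variance of a tilt of $\pi_d$. Hence $|\partial_x\phi|\le1$ and $0<\partial_x^2\phi\le1$.

For $\rho\in\cP_\infty(\R_+)$, let $m_\rho(s)=\rho([0,s])$. The Parisi PDE on $\R_+\times\R$ is
\begin{equation}\label{e.pde}
\begin{cases}
-\partial_s\Phi_\rho=\partial_x^2\Phi_\rho+m_\rho(s)(\partial_x\Phi_\rho)^2,\\
\Phi_\rho(s,\cdot)=\phi(s,\cdot)\quad\text{for }s\ge\max\supp\rho.
\end{cases}
\end{equation}
The two lines are consistent, because $e^\phi$ solves the backward heat equation. We use the following standard facts; see \cite{JT} and \cite[Section~6.5]{DM}, and \cite[Proposition~4.7 and Lemma~5.4]{CMsim} for general spin laws.
\begin{itemize}
\item The solution $\Phi_\rho$ is continuous. Its $x$-derivatives of every positive order are continuous and bounded, and $|\partial_x\Phi_\rho|\le1$.
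\item The equation and its $x$-derivatives hold after integration in time, so It\^o's formula applies to $\Phi_\rho$ and to its $x$-derivatives.
\item We have $\psi_d(\rho)=-\Phi_\rho(0,0)$.
\end{itemize}
Let $X_\rho$ be the strong solution of
\begin{equation}\label{e.sde}
\d X_\rho(s)=2m_\rho(s)\,\partial_x\Phi_\rho(s,X_\rho(s))\,\d s+\sqrt2\,\d B(s),\qquad X_\rho(0)=0,
\end{equation}
and put $\beta_\rho(s)=\partial_x\Phi_\rho(s,X_\rho(s))$ and $\kappa_\rho(s)=\partial_x^2\Phi_\rho(s,X_\rho(s))$. Differentiating \eqref{e.pde} and applying It\^o's formula, we get
\begin{equation}\label{e.ito}
\d\beta_\rho=\sqrt2\,\kappa_\rho\,\d B,\qquad
\d\kappa_\rho=-2m_\rho\kappa_\rho^2\,\d s+\sqrt2\,\partial_x^3\Phi_\rho(s,X_\rho)\,\d B.
\end{equation}
Thus $\beta_\rho$ is a martingale with values in $[-1,1]$. The process $\kappa_\rho(s)\exp(2\int_0^sm_\rho\kappa_\rho)$ is also a martingale, and it is positive for $s\ge\max\supp\rho$. It follows that $\kappa_\rho(s)>0$ almost surely, for every $s\ge0$.

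Now fix $T\ge\max\supp\rho$. For a bounded $\cF_d$-martingale $\beta$, let $h_\beta(x)=\int_0^x\E[\beta(s)^2]\,\d s$. This function is convex and increasing, because $\E[\beta(s)^2]$ increases with $s$. Define
\begin{equation}\label{e.J}
J_\rho(\beta)=\E\big[\phi^*(T,\beta(T))-\sqrt2\,\beta(T)B(T)\big]-h_\beta(T)+\int h_\beta\,\d\rho.
\end{equation}
This is well defined in $(-\infty,+\infty]$, since $\phi^*(T,\cdot)\ge-\phi(T,0)$. Only the last term depends on $\rho$.

\begin{lemma}[Martingale representation of $\psi_d$]\label{l.J}
We have $J_\rho(\beta_\rho)=\psi_d(\rho)$. Moreover, there is $c>0$ such that every bounded $\cF_d$-martingale $\beta$ satisfies
\begin{equation}\label{e.gap}
J_\rho(\beta)\ge\psi_d(\rho)+c\,\E\big[(\beta(T)-\beta_\rho(T))^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_\rho$, and set\footnote{Inside time integrals, we replace $\beta$ by its left limits along the rationals. This process is progressively measurable, and agrees almost surely with $\beta$ at all but countably many times.}
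\[
Y(s)=2\int_0^sm\beta+\sqrt2\,B(s),\qquad e(s)=\beta(s)-\partial_x\Phi_\rho(s,Y(s)).
\]
Fubini's theorem, the martingale property, and It\^o's formula give, in this order,
\begin{align*}
h_\beta(T)-\int h_\beta\,\d\rho&=\E\int_0^Tm\beta^2,\\
\E[\beta(T)Y(T)]&=2\,\E\int_0^Tm\beta^2+\sqrt2\,\E[\beta(T)B(T)],\\
\E[\phi(T,Y(T))]&=-\psi_d(\rho)+\E\int_0^Tm(\beta^2-e^2).
\end{align*}
Combining these identities, we find
\[
J_\rho(\beta)-\psi_d(\rho)=\E\big[\phi^*(T,\beta(T))+\phi(T,Y(T))-\beta(T)Y(T)\big]+\E\int_0^Tme^2.
\]
If $\beta=\beta_\rho$, then $Y=X_\rho$ and $e=0$, so both terms on the right vanish.

In general, we test the supremum defining $\phi^*(T,\beta(T))$ at $x=Y(T)+e(T)$. Since $\partial_x^2\phi\le1$, this shows that the first term is at least $\frac12\E[e(T)^2]$. Since $\partial_x\Phi_\rho$ is Lipschitz in $x$, Gr\"onwall's lemma gives $|Y(T)-X_\rho(T)|\le C\int_0^Tm|e|$ for some constant $C$. Therefore
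\[
|\beta(T)-\beta_\rho(T)|\le|e(T)|+|Y(T)-X_\rho(T)|\le|e(T)|+C\Big(T\int_0^Tme^2\Big)^{1/2},
\]
and \eqref{e.gap} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.tangent}]
Let $\rho,\rho'\in\cP_\infty(\R_+)$, and take $T$ to the right of both supports. By Lemma~\ref{l.J},
\begin{equation}\label{e.tangent1}
\psi_d(\rho')\le J_{\rho'}(\beta_\rho)=\psi_d(\rho)+\int h_{\beta_\rho}\,\d(\rho'-\rho).
\end{equation}
Suppose that equality holds. Then $\beta_{\rho'}(T)=\beta_\rho(T)$ by \eqref{e.gap}, so the two martingales agree on $[0,T]$. Since $\partial_x\phi(T,\cdot)$ is injective, we also have $X_{\rho'}(T)=X_\rho(T)$. Let $g(s)=\int_s^T(m_\rho-m_{\rho'})$. By \eqref{e.sde}, an integration by parts, and \eqref{e.ito},
\[
0=\int_0^T(m_\rho-m_{\rho'})\beta_\rho\,\d s=g(0)\beta_\rho(0)+\sqrt2\int_0^Tg\,\kappa_\rho\,\d B.
\]
Taking the variance gives $\int_0^Tg^2\,\E[\kappa_\rho^2]\,\d s=0$. As $\kappa_\rho>0$, we obtain $g=0$, that is, $\rho'=\rho$.

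The function $h_{\beta_\rho}$ does not depend on $T$, and it is $1$-Lipschitz. So \eqref{e.tangent1} extends to $\rho'\in\cP_1(\R_+)$ by continuity. Summing over the species proves the proposition, with
\begin{equation}\label{e.chinu}
\chi_\nu(x)=\sum_{d=1}^D\lambda_d\,h_{\beta_{\nu_d}}(x_d),
\end{equation}
where $\beta_{\nu_d}$ is built from $\pi_d$ and $B_d$.
\end{proof}

\section{Optimal transport and rearrangement}\label{s.rearr}

We come to the main step. Let $\cK$ be the convex set of paths in $\cQ_\infty$ with values in $[0,1]^D$. By Helly's selection theorem, $\cK$ is sequentially compact for almost-everywhere convergence.

\begin{proposition}\label{p.key}
For every $\nu\in\cP_\infty(\R_+^D)$, there is $\pp\in\cK$ such that $G(\nu)\le\sP(\pp)$.
\end{proposition}

We need the following form of the Hardy--Littlewood inequality. Let $z_1,\dots,z_k:[0,1)\to\R_+$ be increasing, and let $Z_1,\dots,Z_k$ be random variables such that each $Z_i$ has the law of $z_i(U)$. Then
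\begin{equation}\label{e.HL}
\E[Z_1\cdots Z_k]\le\int_0^1z_1(s)\cdots z_k(s)\,\d s.
\end{equation}
To see this, integrate over $a\in\R_+^k$ the relation
\[
\P(Z_i>a_i\text{ for all }i)\le\min_i\P(Z_i>a_i)=\P(z_i(U)>a_i\text{ for all }i).
\]
The equality holds because the sets $\{z_i>a_i\}$ are nested.

\begin{proof}[Proof of Proposition~\ref{p.key}]
Let $\rr\in\cQ_\infty$ be the path whose $d$-th coordinate is the quantile function of $\nu_d$. By dominated convergence, the functional
\[
\Lambda(\pp)=\langle\pp,\rr-\qq\rangle-t\int_0^1\xi(\pp)
\]
is continuous on $\cK$. We let $\pp\in\cK$ be a maximizer.

\medskip

\noindent\emph{Step 1.} We show that $\cT_t(\mu,\nu)\ge\Lambda(\pp)$.

Let $(X,Y)$ be any coupling of $\mu$ and $\nu$. On an enlarged probability space, we can write $Y_d=\rr_d(U_d)$ with each $U_d$ uniform on $[0,1)$. It suffices to sample $U_d$ from the conditional law of $U$ given $\rr_d(U)=Y_d$. Define $Z=(\pp_d(U_d))_{d\in[D]}$. Then
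\[
\E[Z\cdot Y]=\langle\pp,\rr\rangle,\qquad
\E[Z\cdot X]\le\langle\pp,\qq\rangle,\qquad
\E[\xi(Z)]\le\int_0^1\xi(\pp).
\]
The equality holds by construction. The inequalities follow from \eqref{e.HL}, applied to each product $Z_dX_d$ and to each monomial of $\xi$; recall that the coefficients of $\xi$ are nonnegative. Since $Z$ takes values in $\R_+^D$,
\[
\E[(t\xi)^*(Y-X)]\ge\E[Z\cdot(Y-X)-t\xi(Z)]\ge\Lambda(\pp).
\]

\medskip

\noindent\emph{Step 2.} We show that $\psi(\nu)-\Lambda(\pp)\le\sP(\pp)$.

Put $\rr'=\qq+t\nabla\xi(\pp)\in\cQ_\infty$. Since $\cK$ is convex, the first-order condition at the maximizer $\pp$ reads
\begin{equation}\label{e.foc}
\langle\pp'-\pp,\rr-\rr'\rangle\le0\qquad\text{for all }\pp'\in\cK.
\end{equation}
Let $\chi\in\fX$ be the tangent function at $\cL_{\rr'}$ given by Proposition~\ref{p.tangent}, and let $\nabla\chi$ be the vector of its right derivatives. The function $\chi$ is a sum of convex, increasing, $1$-Lipschitz functions of one coordinate. Hence the path $\nabla\chi(\rr)$ belongs to $\cK$, and $\int\chi\,\d\nu=\int_0^1\chi(\rr)$. We now use \eqref{e.tangent}, then the convexity of $\chi$, then \eqref{e.foc}:
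\[
\psi(\nu)-\psi(\cL_{\rr'})\le\int_0^1\big(\chi(\rr)-\chi(\rr')\big)\le\langle\nabla\chi(\rr),\rr-\rr'\rangle\le\langle\pp,\rr-\rr'\rangle.
\]
The last quantity equals $\Lambda(\pp)-t\int_0^1\theta(\pp)$, which proves the claim.

\medskip

The two steps together give $G(\nu)\le\psi(\nu)-\Lambda(\pp)\le\sP(\pp)$.
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

The convexity of $\xi$ played no role in Section~\ref{s.rearr}. Apart from the Parisi formula, it enters only through the identity
\begin{equation}\label{e.theta}
(t\xi)^*(t\nabla\xi(p))=t\theta(p),\qquad p\in\R_+^D.
\end{equation}
This holds because the concave function $x\mapsto x\cdot t\nabla\xi(p)-t\xi(x)$ on $\R_+^D$ has zero gradient at $p$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\pp\in\cQ_\infty$. Coupling $\qq(U)$ with $\qq(U)+t\nabla\xi(\pp(U))$ and using \eqref{e.theta}, we get
\begin{equation}\label{e.easy}
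\sP(\pp)\le G(\cL_{\qq+t\nabla\xi(\pp)}).
\end{equation}
Together with Proposition~\ref{p.key}, this gives
\begin{equation}\label{e.chain}
\sup_{\cQ_\infty}\sP\le\sup_{\cP^\uparrow_\infty(\R_+^D)}G\le\sup_{\cP_\infty(\R_+^D)}G\le\sup_\cK\sP\le\sup_{\cQ_\infty}\sP.
\end{equation}
All these suprema are thus equal, and \eqref{e.main} follows from Proposition~\ref{p.parisi}.

Each $\psi_d$ is Lipschitz, so $\sP$ is continuous on $\cK$ and has a maximizer $\bar\pp\in\cK$. By \eqref{e.easy} and \eqref{e.chain}, the monotone measure
\begin{equation}\label{e.nubar}
\bar\nu=\cL_{\qq+t\nabla\xi(\bar\pp)}
\end{equation}
maximizes $G$.

It remains to prove concavity and uniqueness. Let $\nu^0,\nu^1\in\cP_\infty(\R_+^D)$ and $\eps\in(0,1)$, and set $\nu=(1-\eps)\nu^0+\eps\nu^1$. Averaging \eqref{e.tangent} for $\nu'=\nu^0$ and $\nu'=\nu^1$ yields
\[
\psi(\nu)\ge(1-\eps)\psi(\nu^0)+\eps\psi(\nu^1),
\]
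with strict inequality unless $\nu^0$ and $\nu^1$ have the same marginals. Mixing couplings shows that $\cT_t(\mu,\cdot)$ is convex. Hence $G$ is concave, and any two maximizers of $G$ have the same marginals. At most one of them can be monotone.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.parisi} and~\ref{t.unique}]
Take $\mu=\delta_0$. Then \eqref{e.parisi1} is Proposition~\ref{p.parisi}, and $G(\nu)=\psi(\nu)-\int(t\xi)^*\,\d\nu$. So \eqref{e.chain} gives \eqref{e.parisi2}, and Theorem~\ref{t.main} shows that $\bar\nu$ is its only maximizer. By \eqref{e.theta}, the functional in \eqref{e.parisi1}, evaluated at $\bar\mu\in\cP^\uparrow_\infty(\R_+^D)$, equals $G((t\nabla\xi)(\bar\mu))$. The measure $(t\nabla\xi)(\bar\mu)$ is monotone, so this value is maximal exactly when $(t\nabla\xi)(\bar\mu)=\bar\nu$.
\end{proof}

\section{Representations as an infimum}\label{s.dual}

In this section we prove Theorems~\ref{t.hopf} and~\ref{t.mart}. We keep the maximizer $\bar\nu$ from \eqref{e.nubar}, and write $\bar\chi=\chi_{\bar\nu}$ for the tangent function defined in \eqref{e.chinu}. Both theorems follow from the next identity.

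\begin{proposition}\label{p.potential}
We have $\int S_t\bar\chi\,\d\mu=\int\bar\chi\,\d\bar\nu-\cT_t(\mu,\bar\nu)$.
\end{proposition}

Its proof rests on two lemmas. The first applies to every $\chi\in\fX$, and also to $\chi_\alpha$ for every $\alpha\in\Mart$.

\begin{lemma}\label{l.St}
Let $\chi:\R_+^D\to\R$ be a sum of convex, increasing, Lipschitz functions of one coordinate. Then the two suprema in \eqref{e.St} are equal, and
\begin{equation}\label{e.St.int}
\int S_t\chi\,\d\mu=\sup_{\nu\in\cP_\infty(\R_+^D)}\Big\{\int\chi\,\d\nu-\cT_t(\mu,\nu)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ bound the slopes of $\chi$, so that $\chi^*=+\infty$ on $\R_+^D\setminus[0,L]^D$. For $y\in\R_+^D$ and $p=\nabla\chi(y)$, we have $\chi(y)=p\cdot y-\chi^*(p)$, and hence
\[
\chi(y)-(t\xi)^*(y-x)\le p\cdot x+t\xi(p)-\chi^*(p).
\]
Conversely, let $p\in[0,L]^D$ and $y=x+t\nabla\xi(p)$. The definition of $\chi^*$ and \eqref{e.theta} give
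\[
p\cdot x+t\xi(p)-\chi^*(p)\le\chi(y)-t\theta(p)=\chi(y)-(t\xi)^*(y-x).
\]
The two suprema are therefore equal, and
\[
S_t\chi(x)=\max_{p\in[0,L]^D}\{\chi(x+t\nabla\xi(p))-t\theta(p)\}.
\]
In particular, $S_t\chi$ is Lipschitz.

Integrating $\chi(y)-(t\xi)^*(y-x)\le S_t\chi(x)$ against a coupling proves ``$\ge$'' in \eqref{e.St.int}. For the converse, fix $\eps>0$. The expression in the maximum above is continuous in $p$, uniformly in $x$. So a finite set of values of $p$ attains the maximum up to $\eps$ for every $x$. Let $p(x)$ be the first best element of this set, and let $\nu$ be the image of $\mu$ under $x\mapsto x+t\nabla\xi(p(x))$. By \eqref{e.theta}, we have $\int\chi\,\d\nu-\cT_t(\mu,\nu)\ge\int S_t\chi\,\d\mu-\eps$.
\end{proof}

The second lemma says that $\chi_\nu$ is the derivative of $\psi$ at $\nu$.

\begin{lemma}\label{l.deriv}
For $\nu,\nu'\in\cP_\infty(\R_+^D)$, there is $C<\infty$ such that for all $\eps\in[0,1]$,
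\[
\psi(\nu+\eps(\nu'-\nu))\ge\psi(\nu)+\eps\int\chi_\nu\,\d(\nu'-\nu)-C\eps^2.
\]
\end{lemma}

\begin{proof}
It suffices to treat one species. Let $\rho$ and $\rho'$ be supported in $[0,T]$, and set $\rho_\eps=\rho+\eps(\rho'-\rho)$. Write $\beta=\beta_{\rho_\eps}$ and $\delta=\E[(\beta(T)-\beta_\rho(T))^2]^{1/2}$. Both martingales take values in $[-1,1]$, so $|h_\beta-h_{\beta_\rho}|\le2T\delta$ on $[0,T]$. By Lemma~\ref{l.J},
\begin{align*}
\psi_d(\rho_\eps)&=J_\rho(\beta)+\eps\int h_\beta\,\d(\rho'-\rho)\\
&\ge\psi_d(\rho)+\eps\int h_{\beta_\rho}\,\d(\rho'-\rho)+c\delta^2-4T\eps\delta,
\end{align*}
where $c$ does not depend on $\eps$. Finally, $c\delta^2-4T\eps\delta\ge-4T^2\eps^2/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.potential}]
Let $\nu\in\cP_\infty(\R_+^D)$ satisfy $\cT_t(\mu,\nu)<\infty$. By the maximality of $\bar\nu$, Lemma~\ref{l.deriv}, and the convexity of $\cT_t(\mu,\cdot)$,
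\begin{align*}
0&\ge G(\bar\nu+\eps(\nu-\bar\nu))-G(\bar\nu)\\
&\ge\eps\Big(\int\bar\chi\,\d(\nu-\bar\nu)-\cT_t(\mu,\nu)+\cT_t(\mu,\bar\nu)\Big)-C\eps^2.
\end{align*}
Dividing by $\eps$ and letting $\eps\to0$, we see that $\bar\nu$ attains the supremum in \eqref{e.St.int} for $\chi=\bar\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hopf}]
For $\chi\in\fX$, Lemma~\ref{l.St} and the definition of $\psi_*$ give
\[
\int S_t\chi\,\d\mu\ge\int\chi\,\d\bar\nu-\cT_t(\mu,\bar\nu),\qquad
-\psi_*(\chi)\ge\psi(\bar\nu)-\int\chi\,\d\bar\nu.
\]
The right sides add up to $G(\bar\nu)$, which is the limit free energy. For $\chi=\bar\chi$, both inequalities are equalities, by Propositions~\ref{p.potential} and~\ref{p.tangent} respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.mart}]
By \eqref{e.nubar} and the assumption on $T$, the measure $\bar\nu_d$ is supported in $[0,T_d]$. Let $J_{\bar\nu_d}$ be as in \eqref{e.J}, for species $d$ and horizon $T_d$. Put $\bar\alpha_d=\beta_{\bar\nu_d}$, so that $\chi_{\bar\alpha}=\bar\chi$. Denote by $\Gamma(\alpha)$ the expression between braces in \eqref{e.mart}. Lemmas~\ref{l.St} and~\ref{l.J} yield, for some $c>0$ and every $\alpha\in\Mart$,
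\begin{align*}
\Gamma(\alpha)&\ge\sum_{d=1}^D\lambda_d\,J_{\bar\nu_d}(\alpha_d)-\cT_t(\mu,\bar\nu)\\
&\ge G(\bar\nu)+c\sum_{d=1}^D\E\big[(\alpha_d(T_d)-\bar\alpha_d(T_d))^2\big].
\end{align*}
For $\alpha=\bar\alpha$, both inequalities are equalities, by Proposition~\ref{p.potential} and Lemma~\ref{l.J}. The infimum is thus $G(\bar\nu)$, and it is attained at $\bar\alpha$. Any minimizer $\alpha$ satisfies $\alpha_d(T_d)=\bar\alpha_d(T_d)$ almost surely. Taking conditional expectations gives $\alpha_d(s)=\bar\alpha_d(s)$ almost surely for each $s\le T_d$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} A.~Auffinger and W.-K.~Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.} 335 (2015), 1429--1444.

\bibitem{BCMT} A.~Barra, P.~Contucci, E.~Mingione, and D.~Tantari. Multi-species mean field spin glasses. Rigorous results. \emph{Ann. Henri Poincar\'e} 16 (2015), 691--708.

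\bibitem{BM} J.~Boursier and J.-C.~Mourrat. Free energy of non-convex multi-species Ising spin glasses with external fields. arXiv:2610.18350.

\bibitem{BK} A.~Bovier and A.~Klimovsky. The Aizenman--Sims--Starr and Guerra's schemes for the SK model with multidimensional spins. \emph{Electron. J. Probab.} 14 (2009), 161--241.

\bibitem{Chen} H.-B.~Chen. On free energy of non-convex multi-species spin glasses. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}; arXiv:2411.13342.

\bibitem{CI} H.-B.~Chen and V.~Issa. Uniqueness of Parisi measures for enriched convex vector spin glass. arXiv:2504.15818.

\bibitem{CIM} H.-B.~Chen, V.~Issa, and J.-C.~Mourrat. The convex structure of the Parisi formula for multi-species spin glasses. arXiv:2508.06397.

\bibitem{CIMising} H.-B.~Chen, V.~Issa, and J.-C.~Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.

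\bibitem{CIMsph} H.-B.~Chen, V.~Issa, and J.-C.~Mourrat. The convex structure of the Crisanti--Sommers formula for multi-species spin glasses. arXiv:2612.07384.

\bibitem{CM} H.-B.~Chen and J.-C.~Mourrat. On the free energy of vector spin glasses with nonconvex interactions. \emph{Probab. Math. Phys.} 6 (2025).

\bibitem{CMsim} H.-B.~Chen and J.-C.~Mourrat. Simultaneous replica-symmetry breaking for vector spin glasses. arXiv:2411.14105.

\bibitem{CX} H.-B.~Chen and J.~Xia. Hamilton--Jacobi equations from mean-field spin glasses. arXiv:2201.12732.

\bibitem{DM} T.~Dominguez and J.-C.~Mourrat. \emph{Statistical mechanics of mean-field disordered systems: a Hamilton--Jacobi approach}. EMS Press, 2024.

\bibitem{Gue} F.~Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233 (2003), 1--12.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood, and G.~P\'olya. \emph{Inequalities}. Second edition, Cambridge University Press, 1952.

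\bibitem{Issa} V.~Issa. A Hopf-like formula for mean-field spin glass models. arXiv:2410.08754.

\bibitem{JT} A.~Jagannath and I.~Tobasco. A dynamic programming approach to the Parisi functional. \emph{Proc. Amer. Math. Soc.} 144 (2016), 3135--3150.

\bibitem{Lor} G.~G.~Lorentz. An inequality for rearrangements. \emph{Amer. Math. Monthly} 60 (1953), 176--179.

\bibitem{Mou} J.-C.~Mourrat. Free energy upper bound for mean-field vector spin glasses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023), 1143--1182.

\bibitem{Uninv} J.-C.~Mourrat. Un-inverting the Parisi formula. arXiv:2308.10715.

\bibitem{PanBook} D.~Panchenko. \emph{The Sherrington--Kirkpatrick model}. Springer, 2013.

\bibitem{PanMulti} D.~Panchenko. The free energy in a multi-species Sherrington--Kirkpatrick model. \emph{Ann. Probab.} 43 (2015), 3494--3513.

\bibitem{Tal} M.~Talagrand. The Parisi formula. \emph{Ann. of Math.} 163 (2006), 221--263.

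\end{thebibliography}

\end{document}
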